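\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wid}{wid}
\newtheorem{teorema}{Theorem}
\newtheorem{lema}{Lemma}

\begin{document}
\title{Sharp Asymptotics and Monotonicity of the Percolation Probability\\ in a Long Range Site Percolation Model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Add to $\Z^d$, $d\geq2$, all axis-parallel bonds of length $k$. De Lima, Sanchis and Silva conjectured that the site percolation probability of this graph is nondecreasing in $k$. We prove this for every $p$ and all $k\geq k_0(p)$, also when there are bonds of several lengths. The proof gives the exact asymptotics, at every supercritical $p<1$, of the difference between the percolation probabilities of $\Z^D$ and $\Z^D/\Lambda$, where $\Lambda$ is any subgroup of rank at most $D-2$ whose shortest nonzero vector is long.
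\end{abstract}
{\footnotesize Keywords: long range percolation; monotonicity; locality; finite size corrections}

\section{Introduction and Notation}

Let $G$ be a transitive graph whose sites are independently open with probability $p$ and closed with probability $q=1-p$. We write $C_0$ for the open cluster of a fixed site $0$, which is empty if $0$ is closed. The percolation probability is $\theta^G(p)=\P_p(|C_0|=\infty)$, and $p_c(G)=\sup\{p:\theta^G(p)=0\}$.

For $d,k\geq2$, let $G^k$ be the graph on $\Z^d$ in which two sites are adjacent when they differ in exactly one coordinate, by $1$ or by $k$. De Lima, Sanchis and Silva \cite{LSS} showed that $G^k$ is a quotient of $\Z^{2d}$ and that $p_c(G^k)\to p_c(\Z^{2d})$. They conjectured that
\begin{equation}\label{conj}
\theta^{G^k}(p)\leq\theta^{G^{k+1}}(p)
\end{equation}
for all $p$ and $k$, and likewise for bonds of several lengths.

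The truncation question that motivated them has since been answered by Hartarsky, Severo and Teixeira \cite{HST}. Convergence of thresholds is now a general principle, proved for bond percolation by Martineau and Tassion \cite{MT} on abelian Cayley graphs and by Easo and Hutchcroft \cite{EH} on transitive graphs. For (\ref{conj}), however, we know only of simulations \cite{ALS} and of an analogue on oriented trees \cite{LRV}. The comparison theorem for quotients \cite{BS} does not apply. Moreover, the two sides have the same limit, and to order them it is not enough to know their distance from this limit up to a constant factor.

We determine this distance. In the simplest case, our result (Theorem \ref{mono}) says that for every $p\in(p_c(\Z^{2d}),1)$ there are $a,m>0$ such that
\begin{equation}\label{simple}
\theta^{\Z^{2d}}(p)-\theta^{G^k}(p)=(a+o(1))\,k^{3/2-d}e^{-mk}.
\end{equation}
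It follows that (\ref{conj}) holds for every $p\in[0,1]$ once $k\geq k_0(p)$. We do not prove the conjecture for all $k$, and we do not obtain the monotonicity of the thresholds.

Formula (\ref{simple}) is a case of Theorem \ref{prin}, which gives the exact rate at which $\theta^{\Z^D/\Lambda}(p)$ approaches $\theta^{\Z^D}(p)$ for arbitrary quotients with at least two infinite directions. The rate is expressed through the inverse correlation length of finite clusters in $\Z^D$,
\begin{equation}\label{xi}
\xi(x)=-\lim_{s\to\infty}\frac1s\log\tau(\lfloor sx\rfloor),\qquad
\tau(x)=\P_p(x\in C_0,\ |C_0|<\infty).
\end{equation}
In (\ref{simple}), $m=\xi(e_1)$, where $e_1,\dots,e_D$ are the coordinate vectors.

The idea that finite size corrections come from a particle travelling around the periodic direction is due to L\"uscher \cite{Lu}, in quantum field theory. Here the particle is a long finite cluster. The main contribution turns out to come from clusters whose two ends approach each other after one turn. Clusters that close into a ring contribute less, by a factor of the order of the circumference.

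We use the renewal description of long clusters from \cite{CCC,CI}. For finite supercritical clusters in dimension at least three, the asymptotics of $\tau$ were found for $p$ near $1$ in \cite{BPS,CG}, and for all $p>p_c$ by Aoun and Khettabi \cite{AK} and by Fribergh and Hammond \cite{FH1,FH2}. Lemmas \ref{gap} and \ref{renewal} are site versions of those results, and we do not claim them as new. We prove them because we need a particular uniform form. The new work concerns the quotient, where a cluster interacts with its own translates and we must evaluate a difference of two terms of the same order.

We take three facts about site percolation on $\Z^D$, $D\geq3$, from the literature.
\begin{itemize}
\item[(P1)] If $p>p_c(\Z^D)$, then with probability tending to one as $L\to\infty$ the open sites of $[-4L,4L]^D$ have exactly one component of sup-norm diameter at least $L$ (\cite{GM,PP}; see also \cite[Section 7.4]{G}).
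\item[(P2)] The orthant $\Z_+^D$ has the same threshold as $\Z^D$ (\cite[Theorem A]{GM}).
\item[(P3)] $p_c(\Z^D/\Lambda)>p_c(\Z^D)$ for every nonzero subgroup $\Lambda$ (\cite{MS}).
\end{itemize}

\section{The main result}

Fix $D\geq3$ and a compact interval $I\subset(p_c(\Z^D),1)$, and let $p\in I$. The positive constants $c,C$ may change from line to line. They depend only on $D$, $I$ and parameters that have been explicitly fixed. All error terms are uniform in $p\in I$ and in the directions and subgroups involved. We write $|x|$ for the Euclidean norm, and $\dist$ and $\diam$ refer to the distance of the ambient graph. For a function $F$ on $\Z^D$, put $\hat F(h)=\sum_xF(x)e^{h\cdot x}$.

Throughout, $\Lambda$ is a subgroup of $\Z^D$ of rank at most $D-2$ whose nonzero vectors are longer than a large constant. We put $\Gamma=\Z^D/\Lambda$ and denote the projection by $\pi$.

For a finite set of sites $A$, let $\bar A$ be the set of sites at distance at most $1$ from $A$, and define its \emph{weight} $w(A)=(p/q)^{|A|}q^{|\bar A|}$. An \emph{animal} is a finite nonempty connected set. Summing over animals of $\Gamma$,
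\begin{equation}\label{theta}
1-\theta^\Gamma(p)=q+\sum_{A\ni0}w(A).
\end{equation}
Adding or removing a site changes the weight by a factor between $c$ and $C$. For disjoint sets we have $w(A\cup A')=w(A)w(A')q^{-|\bar A\cap\bar A'|}$, so weights multiply for sets at distance at least $3$. Let $S(A)$ be the least number of boundary edges of a finite set containing $A$.

Given $u\in\R^D$ with $\|u\|_\infty=1$, we call $\ell(x)=u\cdot x$ the \emph{level} of $x$, and we choose $e\in\{\pm e_i\}$ with $\ell(e)=1$. Levels of adjacent sites differ by at most $1$. The \emph{section} $\sigma_t(A)$ consists of the sites of $A$ with level in $[t,t+2)$. If $\ell(\Lambda)=T\Z$, levels in $\Gamma$ are taken modulo $T$.

\begin{lema}\label{surface}
(a) The animals of $\Gamma$ satisfy $\sum_{A\ni0}w(A)e^{cS(A)}\leq C$ and $|A|\leq CS(A)^2$. If $\Lambda=\{0\}$, also $\diam A\leq CS(A)$.

(b) Suppose that $\Lambda=\{0\}$, or that $u$ lies in the linear span of $\Lambda$ and $\ell(\Lambda)=T\Z$ with $T\geq2$. Then $\sum_t|\sigma_t(A)|^{1/2}\leq CS(A)$, where $t$ runs over $\Z$ in the first case and over $\Z\cap[0,T)$ in the second.
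\end{lema}

A \emph{neck} of $A\subset\Z^D$ is a site $z$ such that $A$ meets the \emph{slab} $\{|\ell-\ell(z)|\leq1\}$ exactly in $\{z-e,z,z+e\}$. These are the break points of \cite{CI,CG}. The levels of distinct necks differ by at least $1$. \emph{Cutting} an animal $A$ at a neck $z$ produces the animals $A^-=A\cap\{\ell\leq\ell(z)+1\}$ and $A^+=A\cap\{\ell\geq\ell(z)-1\}$. Without their three common sites, they are at distance at least $3$. Hence
\begin{equation}\label{factor}
w(A)=w(A^-)w(A^+)/w_0,\qquad w_0=w(\{-e,0,e\}).
\end{equation}

A \emph{chain} from $z$ to $z'$ is an animal that has $z$ and $z'$ as necks and lies in $\{\ell(z)-1\leq\ell\leq\ell(z')+1\}$. Its \emph{displacement} is $z'-z$. A \emph{bead} is a chain with exactly two necks. Summing over beads $B$ from $0$ to $x$, define
\[
f(x)=\sum_B\frac{w(B)}{w_0},\qquad f_1(x)=\sum_B(|B|-3)\frac{w(B)}{w_0},\qquad U=\sum_{j\geq0}f^{*j}.
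\]
Beads can be concatenated freely, so the chains from $0$ to $x$ have total weight $w_0U(x)$. Let
\[
\mu=\mu(u)=\sup\{t\geq0:\hat f(tu)\leq1\}.
\]
Lemma \ref{surface} gives $\hat U(cu)<\infty$, and clearly $f(e)\geq c$. Thus $c\leq\mu\leq C$.

Let $A$ be an animal containing $0$ and $x$. We call $(A,x)$ \emph{irreducible} if $A$ has no neck $z$ with $0<\ell(z)<\ell(x)$. Otherwise, cutting at all such necks splits $(A,x)$ into a \emph{head}, a possibly empty sequence of beads, and a \emph{tail}. Each of these parts is a translate of an irreducible pair.

\begin{lema}\label{gap}
Summing over irreducible pairs, $\sum_{(A,x)}w(A)e^{\mu\ell(x)+c\diam A}\leq C$.
\end{lema}

The next definition describes the place where the two ends of a cluster approach each other. A \emph{defect} from $0$ to $y$ is a pair of animals $(A,A')$ contained in $\{-1\leq\ell\leq\ell(y)+1\}$ such that
\begin{itemize}
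\item $\dist(A,A')\leq2$;
\item $0$ is the one and only neck $z$ of $A$ with $A'\subset\{\ell>\ell(z)+1\}$;
\item $y$ is the one and only neck $z$ of $A'$ with $A\subset\{\ell<\ell(z)-1\}$.
\end{itemize}
The two animals may intersect. Put
\[
\varphi(A,A')=\mathbf 1_{\{\dist(A,A')\geq2\}}\,q^{-|\bar A\cap\bar A'|}-1,\qquad
g(y)=\sum\frac{w(A)w(A')}{w_0}\,\varphi(A,A'),
\]
where the sum is over defects from $0$ to $y$. Note that $\varphi$ is unbounded and takes both signs.

\begin{lema}\label{defect}
Summing over $y$ and over defects from $0$ to $y$,
\[
\sum w(A)w(A')\,|\varphi(A,A')|\,e^{\mu\ell(y)+c\diam(A\cup A')}\leq C.
\]
\end{lema}

Displacements are bounded by diameters. We can therefore fix $r_0>0$ such that Lemmas \ref{gap} and \ref{defect} remain true, with a smaller $c$, when $\mu\ell$ is replaced by $x\mapsto h\cdot x$ for any $h$ with $|h-\mu u|<2r_0$.

\begin{lema}\label{renewal}
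The limit (\ref{xi}) exists. It is a norm, analytic away from $0$, and $c|x|\leq\xi(x)\leq C|x|$. With $m=\xi(e_1)$,
\begin{equation}\label{curv}
cs^2\leq\xi(e_1+se_2)-m\leq Cs^2\qquad(|s|\leq1).
\end{equation}
Put $h_x=\nabla\xi(x)$, and call $u$ \emph{adapted} to $x$ if $|h_x-\mu(u)u|<r_0$. For every direction, some $u$ is adapted to all directions within distance $c$ of it.

If $u$ is adapted to $x$ and $h=h_x$, then $\hat f(h)=1$, and $v=\nabla\hat f(h)$ is a positive multiple of $x$. If $\sum_y|F(y)|e^{h\cdot y+c|y|}\leq C$, then as $|x|\to\infty$
\begin{align}
(F*U)(x)&=(\hat F(h)+o(1))\,\beta\,|x|^{(1-D)/2}e^{-\xi(x)},\label{one}\\
(F*U*U)(x)&=(\hat F(h)+o(1))\,\beta\,|v|^{-1}|x|^{(3-D)/2}e^{-\xi(x)}.\label{two}
\end{align}
For fixed $u$, the quantities $h$, $\beta$ and $|v|$ are analytic functions of $x/|x|$ with derivatives bounded by $C$, and $\beta,|v|\in[c,C]$.
\end{lema}

For $\Lambda\neq\{0\}$, put $N=N(\Lambda)=\min\{\xi(\lambda):\lambda\in\Lambda\setminus\{0\}\}$. Let $\Lambda_*$ contain one vector from each pair $\pm\lambda\in\Lambda$ with $0<\xi(\lambda)\leq3N/2$. A volume comparison gives $|\Lambda_*|\leq4^D$.

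\begin{lema}\label{wind}
For each $\lambda\in\Lambda_*$ choose any adapted $u$, and use it to define $g,f_1,U$ in the corresponding term below. As $N\to\infty$,
\[
\theta^{\Z^D}(p)-\theta^\Gamma(p)=\sum_{\lambda\in\Lambda_*}(g*f_1*U*U)(\lambda)+O\big(N^{(1-D)/2}e^{-N}\big).
\]
\end{lema}

The last lemma rules out a complete cancellation in $\hat g$.

\begin{lema}\label{lower}
If $\Lambda=\Z\lambda$ and $u$ is adapted to $\lambda$, then $\theta^{\Z^D}(p)-\theta^\Gamma(p)\geq c|\lambda|\,U(\lambda-4e)$.
\end{lema}

We postpone the proofs to Section 3 and combine the lemmas. On the directions to which $u$ is adapted, define
\[
\Psi_u(x/|x|)=\frac{\beta\,\hat g(h_x)\,\hat f_1(h_x)}{2|v|}.
\]
Take $\lambda\in\Z^D$ with such a direction, and let $\Lambda$ be generated by $s\lambda$, where the integer $s$ tends to infinity. By Lemma \ref{wind} and (\ref{two}),
\[
2\Psi_u(\lambda/|\lambda|)=\lim_{s\to\infty}|s\lambda|^{(D-3)/2}e^{\xi(s\lambda)}\big(\theta^{\Z^D}(p)-\theta^\Gamma(p)\big).
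\]
The right side depends neither on $u$ nor on the sign of $\lambda$. It is at least $c$, by Lemma \ref{lower} and (\ref{one}). Rational directions are dense, so the functions $\Psi_u$ are restrictions of one even analytic function $\Psi$ on the sphere, with $c\leq\Psi\leq C$ and $|\nabla\Psi|\leq C$.

Now apply Lemma \ref{wind} and (\ref{two}) to a general $\Lambda$. For fixed $\varepsilon>0$,
\begin{equation}\label{far}
\sum_{x\in\Z^D:\ \xi(x)\geq(1+\varepsilon)N}e^{-\xi(x)}=O\big(e^{-(1+\varepsilon/2)N}\big),
\end{equation}
so the vectors with $\xi(\lambda)>3N/2$ may be added to the sum. This gives our main theorem.

\begin{teorema}\label{prin}
Let $D\geq3$ and $p_c(\Z^D)<p<1$. There is a strictly positive analytic function $\Psi=\Psi_p$ on the unit sphere such that, for nonzero subgroups $\Lambda\subset\Z^D$ of rank at most $D-2$,
\[
\theta^{\Z^D}(p)-\theta^{\Z^D/\Lambda}(p)=(1+o(1))\sum_{\lambda\in\Lambda\setminus\{0\}}\Psi\Big(\frac{\lambda}{|\lambda|}\Big)\,|\lambda|^{(3-D)/2}\,e^{-\xi(\lambda)}
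\]
as the length of the shortest nonzero vector of $\Lambda$ tends to infinity. The error is uniform in $\Lambda$, and uniform for $p$ in compact subsets of $(p_c(\Z^D),1)$.
\end{teorema}

We turn to the long range model. For $\vec k=(k_1,\dots,k_n)$ with $k_i\geq2$, let $G^{\vec k}$ be the graph on $\Z^d$ with the axis-parallel bonds of lengths $1,k_1,k_1k_2,\dots,k_1\cdots k_n$. Put $D=d(n+1)$ and $\kappa=\min_ik_i$. Label the coordinate vectors of $\Z^D$ as $e_{j,i}$, with $j\leq d$ and $i\leq n+1$. As in \cite{LSS}, the homomorphism $e_{j,i}\mapsto k_1\cdots k_{i-1}e_j$ identifies $G^{\vec k}$ with $\Z^D/\Lambda$, where $\Lambda$ has the basis
\[
\lambda_{j,i}=k_ie_{j,i}-e_{j,i+1},\qquad j\leq d,\ i\leq n.
\]
Its rank is $D-d\leq D-2$.

The norm $\xi$ and the function $\Psi$ are invariant under permutations and sign changes of the coordinates. By (\ref{curv}), $\xi(\lambda_{j,i})=mk_i+O(1/k_i)$. Let $\lambda=\sum c_{j,i}\lambda_{j,i}$ be different from $0$ and from all $\pm\lambda_{j,i}$. For $i\leq n$, its $(j,i)$ coordinate is $c_{j,i}k_i-c_{j,i-1}$, where $c_{j,0}=0$. If $\max|c_{j,i}|\geq2$, some coordinate has modulus at least $2(\kappa-1)$. Otherwise two coordinates have modulus at least $\kappa-1$. A norm invariant under sign changes is monotone in the moduli of the coordinates, so (\ref{curv}) gives $\xi(\lambda)\geq(1+c)m(\kappa-1)$ in both cases. By (\ref{far}) these vectors are negligible, and Theorem \ref{prin} becomes
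\begin{equation}\label{Gk}
\theta^{\Z^D}(p)-\theta^{G^{\vec k}}(p)=(1+o(1))\,2d\,\Psi(e_1)\sum_{i=1}^nk_i^{(3-D)/2}e^{-mk_i}\qquad(\kappa\to\infty).
\end{equation}
Increasing every $k_i$ by one multiplies the last sum by at most $e^{-m}\leq1-c$. For $p\leq p_c(\Z^D)$ we have $\theta^{G^{\vec k}}(p)=0$ by (P3), and for $p=1$ all percolation probabilities equal $1$. We have proved Conjecture 1 of \cite{LSS} for large lengths.

\begin{teorema}\label{mono}
Let $d\geq2$, $n\geq1$, $D=d(n+1)$ and $\vec k'=(k_1+1,\dots,k_n+1)$. For every $p\in[0,1]$ there is $k_0$ such that
\[
\theta^{G^{\vec k}}(p)\leq\theta^{G^{\vec k'}}(p)\qquad\text{whenever }\min_ik_i\geq k_0.
\]
For $p\in(p_c(\Z^D),1)$ the inequality is strict and (\ref{Gk}) holds. A single $k_0$ serves for all $p$ in any compact subset of this interval.
\end{teorema}

\section{Proofs of the Lemmas}

A set is \emph{linked} if any two of its sites are joined by a sequence of its sites with consecutive distances at most $2$. The weight of a finite set is the product of the weights of its linked components. A \emph{$b$-set} is a finite linked subset of $\Z^D$ with at most $b$ connected components. It becomes an animal $P'$ after the addition of at most $b$ neighbouring sites. This changes the weight by a bounded factor, and each $P'$ arises from at most $(|P'|+1)^b$ such sets. For $h\in\R^D$ we put $\wid_hP=\max_{x,y\in P}h\cdot(y-x)$.

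\medskip\noindent{\it Proof of Lemma \ref{surface}}

We start with (b), using the translation argument of \cite{CS}. Let $F\supset A$ be a finite set whose edge boundary $\partial F$ has size $S(A)$. By assumption there is a plane orthogonal to both $u$ and $\Lambda$. Round a well separated set of points of this plane to lattice points. For each $r\geq1$ this gives $cr^2$ vectors that are distinct modulo $\Lambda$. Each is joined to $0$ by a path of length at most $Cr$ inside $\{|\ell|\leq C_1\}$.

Fix $t$ and put $a=|\sigma_t(F)|$, which we may assume positive. Let $a'$ be the number of sites of $F$ with level within $C_1+2$ of $t$. Let $b_t$ be the number of edges of $\partial F$ with an endpoint at such a level. Moving sites in direction $\pm e$ until they reach the levels $[t,t+2)$ or leave $F$ shows that $a'\leq C(a+b_t)$.

Take $r=C\sqrt{a'}$, so that we have at least $2a'$ vectors. Each site of $\sigma_t(F)$ is moved out of $F$ by at least half of them. Hence one vector moves at least $a/2$ of these sites out of $F$. Each corresponding translate of its path uses an edge counted by $b_t$, and each edge is used by at most $Cr$ translates. So $a\leq Cb_t\sqrt{a+b_t}$, and therefore $a\leq Cb_t^2$. Since $\sum_tb_t\leq C|\partial F|$, part (b) follows.

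The same argument without levels gives $|F|\leq C|\partial F|^2$ for every finite $F\subset\Gamma$. In $\Z^D$, every hyperplane $\{x_i=t\}$ that meets $A$ contains an edge of $\partial F$, so $\diam A\leq CS(A)$.

For the exponential moment we need a topological fact, proved by the method of \cite{T}. \emph{If $F\subset\Gamma$ is finite, and $F$ and its complement are connected, then $\partial F$ is connected when edges of a common unit square are declared adjacent.} Suppose not, and let $\Pi$ be one component. Every unit square has an even number of edges in $\Pi$. A cycle and its translate by $e_i$ differ, modulo $2$, by a sum of unit squares. So all translates of a cycle cross $\Pi$ with the same parity. This parity is even, because distant translates miss $\Pi$. But there is a cycle that crosses $\partial F$ exactly twice, once in $\Pi$ and once outside it, a contradiction.

We now use a block argument in the spirit of \cite{KZ}. Here distances refer to the sup-norm, and $B(y,r)$ is the ball in $\Gamma$. Call $y$ \emph{good} if the open sites of $B(y,4L)$ have exactly one component of diameter at least $L$, and this component meets $B(y,L)$. Given $\varepsilon>0$, (P1) and $\theta^{\Z^D}(p)>0$ provide an $L$ for which $y$ is good with probability greater than $1-\varepsilon$, if the nonzero vectors of $\Lambda$ are long enough. By continuity in $p$, finitely many values of $L$ suffice for all $p\in I$.

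Suppose $A=C_0$ is finite and not contained in $B(0,8L)$. Let $F$ be the $2L$-neighbourhood of $A$ together with the finite components of its complement. As $\Gamma$ has rank at least two, it has one end, so $F$ and its complement are connected. If $x\in F$ is an endpoint of an edge of $\partial F$, then $x$ is at distance exactly $2L$ from $A$. Every $y$ at distance less than $L$ from $x$ is bad, because $A$ meets $B(y,3L)$, leaves $B(y,4L)$ and misses $B(y,L)$.

Fix a maximal set $Y\subset\Gamma$ with mutual distances at least $L$, and join its points when their distance is at most $8L$. The degrees of this graph are bounded in terms of $D$ alone. The points of $Y$ at distance less than $L$ from some $x$ as above form a connected set of bad points. If there are $s$ of them, then $S(A)\leq|\partial F|\leq C_Ls$, and one of them lies within distance $|F|+L\leq C_Ls^2$ of $0$. The probability of this is at most $C_Ls^{2D}(C\varepsilon^c)^s$, with $c,C$ depending only on $D$. Taking $\varepsilon$ small proves (a). \qed

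\medskip\noindent{\it Proof of Lemma \ref{gap}}

By monotone convergence, $\hat f(\mu u)\leq1$. The walk with the possibly substochastic step distribution $f(x)e^{\mu\ell(x)}$ gains at least $1$ in level at each step. Thus
\begin{equation}\label{layer}
\sum_{t\leq\ell(x)<t+1}U(x)e^{\mu\ell(x)}\leq1\qquad(t\in\R).
\end{equation}
An animal becomes a chain if we attach three sites in direction $-e$ to a lowest site and three in direction $e$ to a highest site. Hence, summing over animals up to translation,
\begin{equation}\label{apriori}
\sum_{\wid_uA\geq H}w(A)\leq Ce^{-\mu H}.
\end{equation}

Let $\mathcal N_H$ be the family of animals $A\ni0$ that reach level $H$, satisfy $S(A)\leq MH$, and have no neck with level in $(0,H)$. We shall prove, for any fixed $M$, that
\begin{equation}\label{claim}
\sum_{A\in\mathcal N_H}w(A)\leq Ce^{-(\mu+c)H}.
\end{equation}
This suffices. Indeed, given an irreducible pair, put $H=\max(0,\lfloor\ell(x)\rfloor)$. If $M$ is large, the pairs with $S(A)>MH$ are controlled by Lemma \ref{surface}(a). The others have $A\in\mathcal N_H$, $\diam A\leq CH$ and $|A|\leq CH^2$. In proving (\ref{claim}) we may take $H$ large.

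\emph{Step 1: removing small sections.} By Lemma \ref{surface}(b) there is $K=K(M)$ such that each $A\in\mathcal N_H$ has $|\sigma_t(A)|\leq K$ for at least $H/2$ integers $t\in[3,H-5]$. Let $L\geq100$ and $r=\lfloor H/4L\rfloor$. By a fixed rule choose such integers $t_1<\dots<t_r$, at least $L$ apart, and remove their sections. Call the linked components of the remainder \emph{fragments}. Each lies in one of $r+1$ strips of levels. Every connected component of the remainder is adjacent to a removed site. So each strip contains at most $b=4DK$ such components, and the fragments are $b$-sets.

The animals containing $0$ with $S=s$ and $\lfloor\wid_u\rfloor=j$ have weight at most $C\min(e^{-cs},s^2e^{-\mu j})$, by Lemma \ref{surface}(a) and (\ref{apriori}). Put $\varepsilon=10^{-3}$. Taking a weighted geometric mean of the two bounds, we find $\gamma>0$ such that, summing over $b$-sets,
\begin{equation}\label{node}
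\sum_{P\ni0}w(P)\,(2D|P|)^b\,e^{(1-\varepsilon)\mu\wid_uP+\gamma\diam P}\leq C.
\end{equation}

Regard the fragments and the single removed sites as nodes. There are at most $Cr$ nodes, and their adjacency graph is connected with degrees at most $b$. Choose a spanning tree rooted at the node containing $0$. Mark $0$ in the root, and mark in every other node a site adjacent to its parent. Then $A$ is determined by a plane tree, the shape of each node relative to its marked site, and the position of each marked site. There are at most $C^r$ plane trees, and at most $2D|P|$ positions for each child of a node $P$. Also $w(A)\leq C^r\prod_Pw(P)$. Therefore (\ref{node}) gives
\[
\sum_{A\in\mathcal N_H}w(A)\exp\Big((1-\varepsilon)\mu\sum_P\wid_uP+\gamma\sum_P\diam P\Big)\leq C^r,
\]
where $C$ does not depend on $L$. Fix $L$ so large that $C^r\leq e^{\varepsilon\mu H}$. For a suitable constant $M'$ it follows that, apart from a family of weight at most $2e^{-(\mu+c)H}$,
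\begin{equation}\label{regular}
\sum_P\wid_uP\leq1.01H,\qquad\sum_P\diam P\leq M'H.
\end{equation}
Call $A\in\mathcal N_H$ \emph{regular} if (\ref{regular}) holds.

\emph{Step 2: many sections have bounded diameter.} Let $A$ be regular. A fragment is \emph{crossing} if it is adjacent to two consecutive removed sections. Its width $\wid_u$ is then at least $L-4$. A path from $0$ to level $H$ provides one fragment in each strip, crossing in the inner strips, with total width at least $H-4r$. By (\ref{regular}), the number of strips with two or more crossing fragments is at most $(0.01H+4r)/(L-4)\leq r/10$. Thus at least $0.7r$ indices $i\in\{2,\dots,r-1\}$ have exactly one crossing fragment on each side of $\sigma_{t_i}$.

For such $i$, let $X$ be the union of $\sigma_{t_i}$ and the fragments adjacent to it. Follow a path in $A$ from any site of $\sigma_{t_i}$ until just before it first enters $\sigma_{t_{i-1}}\cup\sigma_{t_{i+1}}$. It stays in $X$ and ends in a crossing fragment. A shortest path in $A$ from $\sigma_{t_{i-1}}$ to $\sigma_{t_{i+1}}$ has its interior in $X$ and visits both crossing fragments. Hence $X$ is linked, and
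\[
\diam\sigma_{t_i}\leq C+\sum_{P\text{ adjacent to }\sigma_{t_i}}\diam P.
\]
Each fragment appears for at most two indices. By (\ref{regular}) there is a constant $R\geq1$ such that at least $r/2$ of the chosen sections have diameter at most $R$.

\emph{Step 3: inserting necks.} We conclude with an insertion argument of the kind used in Kesten's pattern theorem \cite{K}. Let $\sigma_t$ be one of these sections, and choose $y\in\sigma_t$ by a fixed rule. Translate $A\cap\{\ell\geq t+1\}$ by $10e$. This leaves a gap at the levels $[t+1,t+11)$. On each lattice line parallel to $e$ within sup-distance $R$ of $y$, add the sites with level in $[t+1,t+3)\cup[t+9,t+11)$. These form two connected plates. Join them by adding all sites of the gap on the line through $y$.

If $x,x'\in A$ were adjacent and $\ell(x)<t+1\leq\ell(x')$, then $x'$ lies in the lower plate and $x+10e$ in the upper one. So the new set is an animal. It has a neck with level in $[t+5,t+6)$.

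Perform this operation at any $j$ of the sections from Step 2, accumulating the translations. The resulting animal $A'$ contains $0$, has at most $CH^2$ sites, and has width at least $H$. With these $j$ sections deleted, the blocks between them are at mutual distance at least $3$, both before and after the translations. Therefore $w(A')\geq c^jw(A)$.

The slab of any neck of $A'$ with level in $(0,H+10j)$ meets a gap, since $A\in\mathcal N_H$. There are thus at most $12j$ such necks. The gaps are determined by a subset of them, and $A'$ together with the gaps determines $A$ and the selected sections. So the construction is at most $2^{12j}$ to one. By (\ref{apriori}), for some $c_1\in(0,1)$,
\[
\binom{\lceil r/2\rceil}{j}\,c_1^j\sum_{A\text{ regular}}w(A)\leq CH^2e^{-\mu H}.
\]
For $j=\lfloor c_1r/4\rfloor$ the factor before the sum is at least $2^j$. This proves (\ref{claim}). \qed

\medskip\noindent{\it Proof of Lemma \ref{defect}}

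For a defect we have
\[
w(A)w(A')|\varphi(A,A')|\leq w(A\cup A')\mathbf 1_{\{\dist(A,A')=2\}}+w(A)w(A').
\]

For the first term, add a common neighbour $x$ of $A$ and $A'$ to obtain an animal $A''$. Let $z$ be a neck of $A''$ with $0<\ell(z)<\ell(y)$, and suppose $x\notin\{z-e,z,z+e\}$. These three sites then lie in one of the two animals, say $A$. The animal $A'$ misses the slab of $z$ and contains $y$, so it lies above the slab. This contradicts the definition of a defect. The other case is symmetric. Hence $(A'',y)$ splits into at most four irreducible parts. The defect is determined by $(A'',y)$ and $x$, and the number of choices of $x$ is polynomial in $\diam A''$. Lemma \ref{gap} and (\ref{factor}) give the required bound.

For the second term, fix the integers
\[
i=\lfloor\min\nolimits_{A'}\ell\rfloor,\quad j=\lfloor\max\nolimits_A\ell\rfloor,\quad H=\lfloor\ell(y)\rfloor,\quad s=\diam(A\cup A').
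\]
They satisfy $0\leq i,j\leq H\leq s$ and $j\geq i-2$. Let $x$ be a highest site of $A$, and split $(A,x)$ into irreducible parts. As $A$ has no neck with level in $(0,i-1)$, the first part gains at least $i-2$ in level. By Lemma \ref{gap} and (\ref{layer}), the possible animals $A$ have total weight at most $Ce^{-\mu j-ci}$, where we may assume $c\leq\mu$. By symmetry, the possible animals $A'-y$ have total weight at most $Ce^{-\mu(H-i)-c(H-j)}$. There are at most $Cs^D$ choices of $y$. So the sum of $w(A)w(A')$ is at most
\[
Cs^De^{-(\mu+c)H-(\mu-c)(j-i)}\leq Cs^De^{-(\mu+c)H}.
\]
It is also at most $Cs^De^{-cs}$, by Lemma \ref{surface}(a) and $\diam A+\diam A'\geq s-2$. A weighted geometric mean of these bounds is at most $Cs^De^{-\mu H-c's}$. Summing over $i,j,H,s$ completes the proof. \qed

\medskip\noindent{\it Proof of Lemma \ref{renewal}}

We follow the usual renewal argument \cite{CI}. First, $f(x)\geq c$ for $x\in\{10e,10e+e_1,\dots,10e+e_D\}$. To obtain a bead from $0$ to such an $x$, take $\{-e,0,e\}$, $\{x-e,x,x+e\}$, and all sites within sup-distance $1$ of $\Z e$ with level in $(1,\ell(x)-1)$. Consequently, for $|h-\mu u|<2r_0$, the laws $f(x)e^{h\cdot x}/\hat f(h)$ have characteristic functions of modulus at most $e^{-c|\vartheta|^2}$ for $\vartheta\in[-\pi,\pi]^D$. They have uniform exponential moments by Lemma \ref{gap}. Their covariance matrices have eigenvalues in $[c,C]$, and their means have level at least $1$.

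Let $W$ be the closure of $\{h:\hat\tau(h)<\infty\}$. It is convex, and contains a neighbourhood of $0$ by Lemma \ref{surface}. Let $J(x)$ be the weight of the animals $A$ with $(A,x)$ irreducible. Then
\begin{equation}\label{sandwich}
w_0U\leq\tau\leq J+w_0^{-1}J*U*J.
\end{equation}
Hence $W$ coincides with $\{\hat f\leq1\}$ in the ball $|h-\mu u|<2r_0$. As $\hat f$ is finite there, $\hat f(\mu u)=1$. The points $\mu(u)u$ thus make up the whole boundary of $W$. By the preceding paragraph, this boundary is analytic with principal curvatures in $[c,C]$.

Define, for the moment, $\xi(x)=\max_{h\in W}h\cdot x$. The maximum is attained at the unique point $h_x=\nabla\xi(x)$ of $\partial W$ with outer normal $x/|x|$. This point is an analytic and uniformly Lipschitz function of $x/|x|$. The curvature bounds and reflection symmetry give (\ref{curv}). The vector $u=h_x/\|h_x\|_\infty$ satisfies $\mu(u)u=h_x$, so it is adapted to all nearby directions.

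Let $u$ be adapted to $x$, and let $h=h_x$. The law $\nu(y)=f(y)e^{h\cdot y}$ has mean $v$ and a covariance matrix $Q$, and $x=tv$ with $t=|x|/|v|$. Fourier inversion gives, uniformly in $z$,
\[
\nu^{*j}(z)=\frac{\exp\big(-(z-jv)\cdot Q^{-1}(z-jv)/2j\big)}{(2\pi j)^{D/2}(\det Q)^{1/2}}+o(j^{-D/2}).
\]
Tilting by a further vector of length $c/\sqrt j$ gives $\nu^{*j}(z)\leq Cj^{-D/2}e^{-c|z-jv|/\sqrt j}$. This bound allows us to sum over $j$. Uniformly for $|y|\leq t^{1/4}$ and $a\in\{0,1\}$, we get
\[
\sum_j(j+1)^a\nu^{*j}(x-y)=(1+o(1))\,t^a\beta\,|x|^{(1-D)/2},\qquad
\beta=\frac{(|v|/2\pi)^{(D-1)/2}}{\big((v\cdot Q^{-1}v)\det Q\big)^{1/2}}.
\]
The left side is $e^{h\cdot(x-y)}U(x-y)$ if $a=0$, and $e^{h\cdot(x-y)}(U*U)(x-y)$ if $a=1$. It is at most $C(1+|x-y|)$ for all $y$, so the terms $|y|>t^{1/4}$ are negligible in a convolution with $F$. This proves (\ref{one}) and (\ref{two}). Finally, (\ref{one}) and (\ref{sandwich}) show that $\xi$ is the limit (\ref{xi}). \qed

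\medskip\noindent{\it Proof of Lemma \ref{wind}}

A quantity, or a family with that total weight, is \emph{negligible} if it is $O(e^{-(1+c)N})$. We take $N$ large. For each pair $\pm\lambda\in\Lambda\setminus\{0\}$ not represented in $\Lambda_*$, we also choose a representative and an adapted $u$. When $\lambda$ is under discussion, levels and necks refer to its $u$, and $h=h_\lambda$.

\emph{Step 1: thin sets.} Fix $\lambda$ and $\delta>0$. Call $P\subset\Z^D$ \emph{thin} if it lies within distance $\delta N$ of a line parallel to $\lambda$, and every closed subinterval of $[\min_P\ell,\max_P\ell]$ of length $\delta N$ contains the level of a neck of $P$. For fixed $b$ and $M'$, summing over $b$-sets of diameter at most $M'N$ up to translation, we claim that
\begin{equation}\label{thin}
\sum_Pw(P)e^{\wid_hP}\leq N^C,\qquad\sum_{P\text{ not thin}}w(P)e^{\wid_hP}\leq e^{-cN}.
\end{equation}

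Suppose first that $P$ is an animal. Translate it so that $0,x\in P$ and $h\cdot x=\wid_hP$, and split $(P,x)$ into irreducible parts. There are at most $CN$ parts. By (\ref{factor}), $w(P)e^{h\cdot x}$ factorizes. The factors of the beads form a probability distribution with mean displacement $v$, which is parallel to $\lambda$. The remaining one or two factors have bounded sums. This gives the first bound.

For any fixed $\delta'>0$, Lemma \ref{gap} and Cram\'er's bound show that the contribution is exponentially small in $N$ if some part has diameter above $\delta'N$, or if some partial sum of bead displacements is farther than $\delta'N$ from its mean. If neither happens and $\delta'$ is small, then $P$ is thin.

For a general $b$-set, complete it to an animal $P'$. At most $3b$ necks of $P'$ fail to be necks of $P$. So (\ref{thin}) follows from the case of animals, applied with $\delta/(4b+1)$.

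\emph{Step 2: cancellation.} Call an animal $E\subset\Z^D$ \emph{free} if $\dist(E,E+\lambda)\geq3$ for all $\lambda\in\Lambda\setminus\{0\}$. On free animals containing $0$, the map $E\mapsto\pi(E)$ preserves weights. It is injective, because $E$ is the connected component of $0$ in $\pi^{-1}(\pi(E))$. Call an animal of $\Gamma$ containing $0$ \emph{winding} if it is not such an image. By (\ref{theta}),
\begin{equation}\label{diff}
\theta^{\Z^D}(p)-\theta^\Gamma(p)=\sum_{A\ni0\text{ winding}}w(A)-\sum_{E\ni0\text{ not free}}w(E).
\end{equation}

For $\lambda\in\Lambda_*$, define the tube $\mathcal T_\lambda=\{x:\min_{s\in\R}\xi(x-s\lambda)\leq N/20\}$. If $\lambda'\in\Lambda\setminus\Z\lambda$, rounding $s$ to an integer shows that $\xi(\lambda'-s\lambda)\geq N-\xi(\lambda)/2\geq N/4$. Hence
\begin{equation}\label{tubes}
\dist(\mathcal T_\lambda,\mathcal T_\lambda+\lambda')\geq3\qquad(\lambda'\in\Lambda\setminus\Z\lambda).
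\end{equation}

Call a neck $z$ of an animal $E$ \emph{clear} if $E+\lambda\subset\{\ell>\ell(z)+1\}$ and $E-\lambda\subset\{\ell<\ell(z)-1\}$. By connectedness, this holds as soon as $E\pm\lambda$ miss the slab of $z$. Let $\mathcal E_\lambda$ be the family of animals $E\ni0$ that have a clear neck and satisfy $\dist(E,E+\lambda)\leq2$. Let $\mathcal E^0_\lambda$ consist of those contained in $\mathcal T_\lambda$.

If $E\in\mathcal E^0_\lambda$, the clear neck and (\ref{tubes}) show that $E\pm\lambda$ are its only nontrivial $\Lambda$-translates within distance $2$. So the families $\mathcal E^0_\lambda$ are disjoint, and their members are not free. If also $\dist(E,E+\lambda)=2$, then $E$ is the connected component of $0$ in $\pi^{-1}(\pi(E))$. In that case $\pi(E)$ is winding, determines $E$, and has weight $w(E)q^{-|\bar E\cap(\bar E+\lambda)|}$. All these terms together contribute to (\ref{diff}) exactly
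\begin{equation}\label{mainpart}
\sum_{\lambda\in\Lambda_*}\ \sum_{E\in\mathcal E^0_\lambda}w(E)\,\varphi(E,E+\lambda).
\end{equation}
Steps 3 to 5 bound the other terms.

\emph{Step 3: unfolding.} By Lemma \ref{surface}(a), if $M$ is large, we may discard from both sums in (\ref{diff}) the animals with $S>MN$. The others have at most $CN^2$ sites.

By Hermite's inequality, $\Lambda$ has a basis $(\lambda_i)$ with $\prod|\lambda_i|$ at most $C$ times its covolume. Each $\lambda_i$ is then at distance at least $c|\lambda_i|$ from the span of the others. So the span of $\Lambda$ contains vectors $u_i$ with $\|u_i\|_\infty=1$, $u_i\cdot\lambda_j=0$ for $j\neq i$, and $T_i=u_i\cdot\lambda_i\geq cN$.

Let $A$ be winding. By Lemma \ref{surface}(b), for each $u_i$ it has a section with a bounded number of sites. Remove these sections, and let $A_0$ be the remainder. It has a bounded number of connected components. A step of length at most $2$ cannot jump over a removed range of levels. Therefore each linked component of $\pi^{-1}(A_0)$ lies in one of the cells into which these ranges divide $\Z^D$. The group $\Lambda$ permutes the cells freely. It follows that each linked component is finite, projects injectively, and has the same weight as its image.

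Take one linked component from each $\Lambda$-orbit, and one lift of each removed site. Call these sets the \emph{pieces} $P_i$. For a constant $b$, there are at most $b$ pieces, each is a $b$-set, and
\[
w(A)\leq C\prod_iw(P_i).
\]
Since $A$ is connected, we can choose the pieces one after another so that their union $\tilde A$ is linked and contains $0$. The projection is a bijection from $\tilde A$ to $A$. There is $\lambda\neq0$ in $\Lambda$ with
\begin{equation}\label{contact}
\dist(\tilde A,\tilde A+\lambda)\leq2,
\end{equation}
for otherwise $\tilde A$ would be a free animal. For an animal $E\subset\Z^D$ that is not free, we take the single piece $\tilde A=E$, and (\ref{contact}) holds by definition. In both cases, given the pieces up to translation, there are at most $N^C$ possibilities for $\tilde A$ and $\lambda$.

\emph{Step 4: finding a neck.} By Lemma \ref{surface}(a), if $M'$ is large, the animals with a piece of diameter above $M'N$ are negligible. By (\ref{contact}),
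\[
\sum_i\wid_hP_i\geq h\cdot\lambda-C=\xi(\lambda)-C\geq N-C.
\]
Fix a small $\delta>0$ and apply (\ref{thin}) to each piece. Outside a negligible family, all pieces are thin and $\sum_i\wid_hP_i\leq(1+\delta)N$. In the rest of this step the constants do not depend on $\delta$. If $\delta$ is small, we may take $\lambda\in\Lambda_*$. Moreover $\tilde A$ lies within distance $C\delta N$ of $\R\lambda$, so $\tilde A\subset\mathcal T_\lambda$.

Put $T=\ell(\lambda)$. Since $\lambda$ is a positive multiple of $v$ and $\ell(v)\geq1$, we have $cN\leq T\leq CN$. Thinness gives $\wid_uP_i\leq(T/\xi(\lambda))\wid_hP_i+C\delta N$. Hence the intervals
\[
J_i=[\min\nolimits_{P_i}\ell-1,\ \max\nolimits_{P_i}\ell+1]
\]
have total length at most $T+C\delta N$. Their union is an interval, because $\tilde A$ is linked, and its length is at least $T$ by (\ref{contact}). So they cover the circle $\R/T\Z$, and the part covered more than once has length at most $C\delta N$.

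Their endpoints divide the circle into at most $2b$ arcs. For small $\delta$, some arc covered exactly once therefore has length at least $T/4b>\delta N+4$. Its interior contains the level of a neck $z$ of the corresponding piece. No other set $P_{i'}+j\lambda$ meets the slab of $z$. Thus $z$ is a neck of $\tilde A+\Z\lambda$. When $\tilde A=E$ comes from the second sum in (\ref{diff}), the neck is clear, and so $E\in\mathcal E^0_\lambda$.

\emph{Step 5: rings.} Let $A$ be a winding animal as in Step 4, and let $E$ be the connected component of $0$ in $\pi^{-1}(A)$. All components are $\Lambda$-translates of $E$, so (\ref{tubes}) gives $\tilde A+\Z\lambda=E+\Z\lambda$. After translating $z$ by a multiple of $\lambda$, we may assume $z\in E$.

If $E$ is finite, its translates are distinct components. The sets $E\pm\lambda$ miss the slab of $z$, so $z$ is clear. As $E$ is not free, $\dist(E,E+\lambda)=2$. Thus $A=\pi(E)$ is already counted in (\ref{mainpart}).

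If $E$ is infinite, it is invariant under a nonzero multiple of $\lambda$. Every $E+j\lambda$ then crosses the slab of $z$, so $E+\lambda=E$. We call $A$ a \emph{ring}. The set $E$ is a periodic concatenation of beads, with one period $B_1,\dots,B_j$ of total displacement $\lambda$. The chain formed by $s$ periods has weight $w_0(\prod_iw(B_i)/w_0)^s$. Its weight also equals $w(A)^s$ up to a factor bounded above and below in $s$. Hence $w(A)=\prod_iw(B_i)/w_0$.

Start the period at a bead containing $0$. There are at most $|B_1|\leq4(|B_1|-3)$ positions for $0$ in it. So the rings around $\lambda$ have total weight at most
\[
4(f_1*U)(\lambda)=O\big(N^{(1-D)/2}e^{-N}\big),
\]
by (\ref{one}).

\emph{Step 6: the main term.} Let $E\in\mathcal E_\lambda$ have clear necks $z_0,\dots,z_j$, in order of level. Any neck between two clear necks is clear. So cutting at these necks gives a lower end $E^-$, beads $B_1,\dots,B_j$, and an upper end $E^+$.

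The set $E\setminus E^+$ is at distance at least $3$ from $E+\lambda$, and $(E\setminus E^-)+\lambda$ is at distance at least $3$ from $E$. Hence $\dist(E^+,E^-+\lambda)\leq2$ and
\[
\varphi(E,E+\lambda)=\varphi(E^+,E^-+\lambda).
\]
The ends $E^-$ and $E^+$ contain the lowest and the highest sites of $E$. Therefore, saying that $z_j$ and $z_0$ are the last and first clear necks is the same as saying that $(E^+,E^-+\lambda)$ satisfies the two neck conditions of a defect from $z_j$ to $z_0+\lambda$. Conversely, a defect and a sequence of beads with total displacement $\lambda$ can be glued into such an animal, and the joints are exactly its clear necks. We have a bijection between these sequences and the translation classes in $\mathcal E_\lambda$.

Each class has
\[
|E|=(|E^-|+|E^+|-3)+\sum_{i=1}^j(|B_i|-3)
\]
members containing $0$. Define $g_1$ like $g$, with the additional factor $|A|+|A'|-3$. By (\ref{factor}),
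\begin{equation}\label{exact}
\sum_{E\in\mathcal E_\lambda}w(E)\varphi(E,E+\lambda)=(g_1*U)(\lambda)+(g*f_1*U*U)(\lambda).
\end{equation}
The sums converge absolutely by Lemmas \ref{gap} and \ref{defect}. The first term on the right is $O(N^{(1-D)/2}e^{-N})$ by (\ref{one}).

Finally, suppose $E\in\mathcal E_\lambda\setminus\mathcal E^0_\lambda$. Then the defect or one of the at most $CN$ beads has diameter at least $cN$, or some partial sum of bead displacements is at least $cN$ away from its mean. As in Step 1, now using Lemma \ref{defect} for the defect, the absolute contribution of these animals to (\ref{exact}) is at most $N^Ce^{-\xi(\lambda)-cN}$. This is negligible, so we may replace $\mathcal E^0_\lambda$ by $\mathcal E_\lambda$ in (\ref{mainpart}). \qed

\medskip\noindent{\it Proof of Lemma \ref{lower}}

We use the coupling from Theorem 1 of \cite{BS}. Explore the cluster of $0$ in $\Gamma$ one site at a time. Lift $0$ to $0$. When a new site is examined from an open neighbour, lift it to the corresponding neighbour of that neighbour's lift. Give each lift the state of its image, and give all other sites of $\Z^D$ independent states. This produces Bernoulli percolation on $\Z^D$, in which $0$ percolates whenever it does in $\Gamma$. So $\theta^{\Z^D}(p)-\theta^\Gamma(p)$ is the probability that $0$ percolates only in $\Z^D$.

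Let $E\ni0$ be a chain from some $z$ to $z+\lambda-4e$. Its translates by $\Z\lambda$ are at mutual distance at least $2$. Thus $\pi(E)$ determines $E$, and it is the cluster of $0$ in $\Gamma$ with probability at least $w(E)$. On this event the open lifts form $E$, and all lifts lie in $\bar E$.

The sites $y=z+\lambda-2e$ and $y-\lambda$ are both adjacent to $E$. They have the same image, so at most one of them is a lift. Suppose $y$ is not; the other case is symmetric. All of $\bar E$ has level at most $\ell(y)$, and $\{\ell\geq\ell(y)+1\}$ contains an orthant with corner $y+e$. By (P2), with conditional probability at least $c$, the site $y$ is open and $y+e$ percolates in this orthant. Then $0$ percolates in $\Z^D$.

Each chain with displacement $\lambda-4e$ has at least $c|\lambda|$ translates containing $0$. Summing over $E$ proves the lemma. \qed

\section{Final Remarks}

{\bf A)} Theorem \ref{prin} applies to periodic slabs. If $1\leq r\leq D-2$ and $p_c(\Z^D)<p<1$, then
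\[
\theta^{\Z^D}(p)-\theta^{\Z^{D-r}\times(\Z/k\Z)^r}(p)=(1+o(1))\,2r\,\Psi(e_1)\,k^{(3-D)/2}e^{-mk}.
\]
So the percolation probability of a periodic slab is eventually strictly increasing in its thickness.

\medskip\noindent{\bf B)} More generally, the difference in Theorem \ref{prin} lies between two constant multiples of $N^{(3-D)/2}e^{-N}$. Hence there is $C$ such that, for $p\in I$ and any two nonzero subgroups of rank at most $D-2$,
\[
N(\Lambda)\geq C\ \text{ and }\ N(\Lambda')\geq N(\Lambda)+C\quad\Longrightarrow\quad\theta^{\Z^D/\Lambda}(p)<\theta^{\Z^D/\Lambda'}(p).
\]
This compares quotients that need not be related by a covering map, and that may have different dimensions.

\medskip\noindent{\bf C)} Our constants are not uniform as $p$ approaches $p_c(\Z^D)$ or $1$. The inequality $p_c(G^{k+1})\leq p_c(G^k)$ concerns values of $p$ that tend to $p_c(\Z^{2d})$ as $k$ grows, so it does not follow from Theorem \ref{mono}. This part of the conjecture remains open, as does (\ref{conj}) for $k<k_0(p)$.

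\end{document}
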